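\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\H}{\mathfrak{H}}
\newcommand{\Gs}{\mathfrak{G}}
\newcommand{\Bs}{\mathfrak{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dom}{dom}
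\DeclareMathOperator{\Top}{top}

\begin{document}

\title{Point-shift Foliations on Non-unimodular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cardinality classification divides the components of a point-shift on a unimodular group into three classes, and it fails on non-unimodular groups. This paper gives a classification on every locally compact second-countable group. Points are weighted by the reciprocal of the modular function, and there are six classes. The list is exact in a strong sense: on every non-unimodular group, every stationary point process of finite intensity carries, for each class, a point-shift all of whose components are in that class. In one class the foils have finite weight although a continuum of bi-infinite paths runs through the core of the component. Next, necessary and sufficient conditions are given for a class to be realized with a prescribed set of components. Finally, on amenable non-unimodular groups, the five classes of infinite weight are realized by connected point-shifts of the Poisson process.
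\end{abstract}

\section{Introduction}

\subsection{Background}

A point-shift sends each point of a stationary point process to a point of the same process, by a rule that commutes with translations. Two points are in the same \textbf{component} if their forward paths meet, and in the same \textbf{foil} if they meet after equally many steps. On $\R^d$, Baccelli and Haji-Mirsadeghi~\cite{BH} proved that there are three kinds of component:
\begin{itemize}
\item finite components ($\F/\F$);
\item infinite trees with finite foils and exactly one bi-infinite path ($\I/\F$);
\item infinite trees with infinite foils and no bi-infinite path ($\I/\I$).
\end{itemize}
This cardinality classification was carried to unimodular networks in~\cite{BHK} and to unimodular groups by Murphy~\cite{Mu}. Murphy also found infinite components with cycles on the $ax+b$ group, and left open whether non-unimodular groups admit a classification of their own. The present paper answers that question and determines when each class occurs.

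The setting is that of~\cite{La,Mu}. Let $\X$ be a locally compact second-countable Hausdorff group with neutral element $e$, left Haar measure $\lambda$, and modular function $\Delta$, so that $\lambda(Bx)=\Delta(x)\lambda(B)$. The group acts measurably on a probability space $(\Omega,\mathcal A,\P)$ by measure-preserving maps $\theta_z$. An object built on $\X$ is \textbf{flow-adapted} if replacing $\omega$ by $\theta_z\omega$ translates it on the left by $z$. Throughout, $\m$ is a simple flow-adapted point process of finite positive intensity, viewed as a subset of $\X$. Its Palm probability and expectation are $\P^\m$ and $\E^\m$. A \textbf{point-shift} is a measurable flow-adapted map $\H:\m\to\m$.

\begin{theorem}[Mass Transport Theorem \cite{La}]\label{mtp}
If $\tau\geq0$ is measurable and $\tau(\theta_z\omega,zx,zy)=\tau(\omega,x,y)$ identically, then
\[
\E^\m\sum_{Y\in\m}\tau(e,Y)=\E^\m\sum_{X\in\m}\tau(X,e)\Delta(X^{-1}).
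\]
\end{theorem}

The closest work since~\cite{Mu} is that of Tserunyan and Tucker-Drob~\cite{TT} on acyclic Borel functions with a quasi-invariant measure. They introduce the Radon--Nikodym core, made of the points whose descendants have infinite total weight. They prove that in each component it is empty, a line, or a leafless tree without isolated ends. That trichotomy is one ingredient of the classification below and is due to them. A short proof in the present setting is included. The contributions of this paper are the joint classification of cores and foils and, above all, the realization theorems.

\subsection{Results}

Cardinality is replaced by the following notion, familiar from percolation on non-unimodular graphs~\cite{HPS}.

\begin{definition}
The \textbf{weight} of $x\in\X$ is $w(x):=\Delta(x)^{-1}$, and that of $A\subseteq\m$ is $w(A):=\sum_{X\in A}w(X)$. The set $A$ is \textbf{light} if $w(A)<\infty$ and \textbf{heavy} otherwise. The \textbf{core} $K$ of a point-shift $\H$ is the set of $X\in\m$ for which $\bigcup_{n\geq0}\H^{-n}(X)$ is heavy.
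\end{definition}

In Section~\ref{sec:class} it is shown that, on any group, each component $C$ is described by one row of the following table (Theorem~\ref{classification}). A perfect core is one that branches below each of its points.
\begin{center}
\begin{tabular}{llll}
class & $C$ & foils of $C$ & $K\cap C$\\ \hline
$\F/\F$ & light & all light & empty\\
$\I/\F_0$ & heavy & all light & empty\\
$\I/\F_1$ & heavy & all light & one bi-infinite path\\
$\I/\F_\infty$ & heavy & all light & perfect\\
$\I/\I_0$ & heavy & all heavy & empty\\
$\I/\I_\infty$ & heavy & all heavy & perfect
\end{tabular}
\end{center}
Section~\ref{sec:scales} recovers the classification of~\cite{Mu}, whose classes are $\F/\F$, $\I/\F_1$ and $\I/\I_0$, under a hypothesis weaker than unimodularity. Section~\ref{sec:mecke} classifies the point-shifts that preserve $\P^\m$.

In the unimodular case the size of the foils and the number of bi-infinite paths determine each other. The table retains only one implication: a core consisting of one path forces light foils. Section~\ref{sec:real} shows that nothing more is true. By Theorem~\ref{universal}, \emph{all six classes occur on every point process $\m$ on every non-unimodular group}, with no additional randomness. The least expected is $\I/\F_\infty$, of which no earlier example is known to the present author. The same theorem shows that weights cannot be dispensed with, since every countable connected graph of out-degree one occurs as a component.

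These facts follow from a finer result, Theorem~\ref{prescribed}, in which the partition into components is fixed in advance. Suppose its classes are heavy and have no translation symmetry. The theorem gives a necessary and sufficient condition for each class to be realized with exactly those components. In the language of ergodic theory, for an ergodic partition the possible classes are as follows.
\begin{center}
\begin{tabular}{ll}
type $\mathrm{II}_1$ & $\I/\F_1,\ \I/\I_0$\\
type $\mathrm{II}_\infty$ & $\I/\F_1,\ \I/\I_0,\ \I/\F_0$\\
type $\mathrm{III}$ & $\I/\F_1,\ \I/\I_0,\ \I/\F_0,\ \I/\F_\infty,\ \I/\I_\infty$
\end{tabular}
\end{center}

The main construction produces a point-shift that preserves $\P^\m$, is infinite-to-one, has prescribed components, and always moves forward in a given order. Its greedy step is in the tradition of balancing allocations~\cite{HP2,LT}. The other constructions adapt two standard devices, Kakutani towers and one-ended trees built from nested clusters~\cite{HP1}. The flexibility of type III relations has also been used, to build treeings with other prescribed features, in~\cite{Po,GPTTW}. The point-shifts obtained here are measurable factors, and no bound on their range is claimed.

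\section{Point-shift basics and notation}

All subprocesses, partial maps, relations and partitions below are measurable and flow-adapted. For a partition this refers to its equivalence relation. By \cite[Theorem~1.1]{Mu}, a property holds at $e$ $\P^\m$-a.s.\ if and only if it holds at all points of $\m$ $\P$-a.s., and if and only if it holds at all points $\P^\m$-a.s. This is used without comment. The event $\{\m=\emptyset\}$ is ignored, and on exceptional invariant null events all point-shifts are set equal to the identity. By convention $0\in\N$.

As in~\cite{Mu}, $\H(X)$ is the \textbf{father} of $X$, and $X$ is a \textbf{child} of $\H(X)$. Put $D_n(X):=\H^{-n}(X)$. The set of \textbf{descendants} $D(X):=\bigcup_{n\geq0}D_n(X)$ includes $X$, and so does the \textbf{forward path} $X,\H(X),\H^2(X),\dots$ A \textbf{bi-infinite path} consists of distinct points $X_k$, $k\in\Z$, with $\H(X_k)=X_{k+1}$. A nonempty light set $A$ has a finite nonempty set $\Top(A)$ of points of maximal weight. Since $w$ is a homomorphism, $\Top(zA)=z\Top(A)$.

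Fix a countable base $U_1,U_2,\dots$ of $\X$ and define partial maps $\varphi_j$ of $\m$ by
\[
\varphi_j(X)=Y\iff \m\cap XU_j=\{Y\}\ \text{ and }\ \m\cap YU_j^{-1}=\{X\}.
\]
Each $\varphi_j$ is injective and flow-adapted. Since $\m$ is locally finite, for all $X,Y\in\m$ there is $j$ with $\varphi_j(X)=Y$.

\begin{lemma}\label{fibres}
Let $\varphi$ be a partial map from $\m$ to $\m$. For measurable $g:\Omega\to[0,\infty]$,
\begin{equation}\label{push}
\E^\m\big[g(\theta_{\varphi(e)}^{-1});\,e\in\dom\varphi\big]=\E^\m\big[g\,w(\varphi^{-1}(e))\big].
\end{equation}
Consequently:
\begin{enumerate}
\item a.s.\ every fibre $\varphi^{-1}(Y)$ is light;
\item if $\varphi$ maps a subprocess $\n$ injectively into itself and $w(\varphi(X))>w(X)$ for all $X\in\n$, then a.s.\ $\n=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{mtp} to $\tau(X,Y):=1_{\varphi(X)=Y}\,g(\theta_Y^{-1})$. Taking $g=1$ gives (a). For (b), restrict $\varphi$ to $\n$. Then $\P^\m(e\in\n)=\E^\m[w(\varphi^{-1}(e));e\in\n]$, while $w(\varphi^{-1}(e))<1$.
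\end{proof}

The next lemma is the weighted form of the finite selection principle of~\cite{BHK,Mu}.

\begin{lemma}\label{selection}
Let $\Pc$ be a partition of a subprocess and let $\n$ be a subprocess. Then a.s., for every heavy $P\in\Pc$, the set $\n\cap P$ is empty or heavy.
\end{lemma}

\begin{proof}
Whenever $0<w(\n\cap P)<\infty$, let each $X\in P$ send mass $w(Y)/w(\n\cap P)$ to each $Y\in\n\cap P$. No point sends more than $1$. If $e\in\n\cap P$ for such a $P$, the weighted mass received by $e$ is $w(P)/w(\n\cap P)$. By Theorem~\ref{mtp} this is a.s.\ finite.
\end{proof}

\begin{lemma}\label{lines}
Let $\sigma$ be a bijection of a subprocess with heavy orbits, and let $\n$ be a subprocess. Then a.s., for every $X$ whose orbit meets $\n$,
\[
\limsup_{k\to+\infty}w(\sigma^kX)1_{\sigma^kX\in\n}>0,
\]
and likewise as $k\to-\infty$. In particular, $\n$ is unbounded in both directions on each orbit that it meets, and every half-orbit is heavy.
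\end{lemma}

\begin{proof}
By Lemma~\ref{selection}, no subprocess has a first or a last point on an orbit. Consider the orbits that meet $\n$ and on which the displayed limit is $0$. Let $\n'$ be the set of points of $\n$ on these orbits that are strictly heavier than all later points of $\n$. Each such orbit meets $\n'$, since in any forward half-orbit the maximal weight of a point of $\n$ is attained a last time. Hence each point of $\n'$ has a predecessor in $\n'$. The predecessor map is injective and strictly increases weight, so $\n'=\emptyset$ by Lemma~\ref{fibres}(b). For $k\to-\infty$ use $\sigma^{-1}$.
\end{proof}

\section{Point-shift Foliations}

Fix a point-shift $\H$ for this section. No assumption is made on $\X$.

\subsection{The Weight Classification of Components}\label{sec:class}

On an acyclic component there is an integer-valued function that increases by $1$ from child to father, and its level sets are the foils. The foils are therefore ordered like $\Z$ or $\N$. The successor of a foil $L$ is written $L_+$.

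\begin{lemma}\label{foils}
Almost surely, every heavy component is acyclic, and its foils are all light or all heavy. If they are light, they are ordered like $\Z$.
\end{lemma}

\begin{proof}
A component has at most one cycle, and a cycle is finite. Lemma~\ref{selection} therefore excludes cycles from heavy components.

Now apply Lemma~\ref{selection} to the partition into foils. If $L$ is light, then $\H(\Top L)$ is a finite nonempty subset of $L_+$, so $L_+$ is light. If $L_+$ is light, the children of the points of $\Top(L_+\cap\H(\m))$ form a nonempty subset of $L$, which is light by Lemma~\ref{fibres}(a). So $L$ is light. Finally, a light first foil would be a light nonempty selection from a heavy component.
\end{proof}

\begin{lemma}\label{recurrence}
Let $\n$ be a subprocess. Almost surely, if $X\in K$ and the component of $X$ meets $\n$, then $D(X)$ meets $\n$.
\end{lemma}

\begin{proof}
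Let $Z$ be the set of points $X$ in components meeting $\n$ for which $D(X)\cap\n=\emptyset$. Descendants of points of $Z$ are in $Z$, and the forward path of any $X\in Z$ eventually leaves $Z$. Let $\varphi(X)$ be its last point in $Z$. The fibre of $\varphi$ containing $X$ is $D(\varphi(X))\supseteq D(X)$, and it is light. Thus $X\notin K$.
\end{proof}

Call $K\cap C$ \textbf{perfect} if it is nonempty and each of its points has a descendant with at least two children in $K$. It then contains a continuum of bi-infinite paths.

\begin{lemma}[cf.~\cite{TT}]\label{core}
Almost surely, every point of $K$ has its father and at least one child in $K$. For each component $C$, the set $K\cap C$ is empty, a single bi-infinite path, or perfect.
\end{lemma}

\begin{proof}
Clearly $\H(K)\subseteq K$. Send each point to the first point of $K$ on its forward path, if there is one. If $X\in K$ had no child in $K$, the fibre over $X$ would contain the heavy set $D(X)$, contrary to Lemma~\ref{fibres}(a).

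Let $\n$ be the set of points with at least two children in $K$. If $C$ meets $\n$, then $K\cap C$ is perfect by Lemma~\ref{recurrence}. If $C$ meets $K$ but not $\n$, then $C$ is acyclic and $\H$ is a bijection of $K\cap C$. Any two forward paths in $C$ meet, so $K\cap C$ is one bi-infinite path.
\end{proof}

These lemmas combine into the classification.

\begin{theorem}[Weight Classification of a Component]\label{classification}
Almost surely, each component $C$ of $\H$ belongs to exactly one of the following six classes.
\begin{enumerate}[label=\arabic*.]
\item \textbf{Class $\F/\F$:} $C$ is light. Its foils are light and $K\cap C=\emptyset$. Every component with a cycle is of this class.
\item \textbf{Classes $\I/\F_0$, $\I/\F_1$, $\I/\F_\infty$:} $C$ is heavy and acyclic, and its foils are light and ordered like $\Z$. The set $K\cap C$ is respectively empty, one bi-infinite path, or perfect.
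\item \textbf{Classes $\I/\I_0$, $\I/\I_\infty$:} $C$ is heavy and acyclic, and its foils are heavy. The set $K\cap C$ is respectively empty or perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{foils} and~\ref{core}, it remains to exclude heavy foils when $K\cap C$ is a single path. In that case $K$ meets each foil of $C$ in exactly one point, so the foils are light by Lemma~\ref{selection}.
\end{proof}

For example, in the counterexample of \cite[Section~3.2]{Mu} every component contains a fixed point. These components are infinite but light, and so are of class $\F/\F$.

\subsection{Scales and the Cardinality Classification}\label{sec:scales}

\begin{definition}
A \textbf{scale} for a partition $\Pc$ of $\m$ is a measurable function $s(\omega,X)\in[0,\infty]$, $X\in\m$, that is constant on each class and satisfies $s(\theta_z\omega,zX)=w(z)s(\omega,X)$. It is \textbf{proper} on a class if $0<s<\infty$ there, and \textbf{integrable} if $0<\E^\m[s(e)]<\infty$. The partition is \textbf{scale-free} if each scale is a.s.\ proper on no class.
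\end{definition}

The total weight of a class is a scale, as are the supremum and infimum of its weights. In particular, the classes of a scale-free partition are heavy. Suppose $\tau$ only moves mass within classes on which $s$ is proper. Theorem~\ref{mtp} applied to $\tau(X,Y)s(X)/w(X)$ gives
\begin{equation}\label{flat}
\E^\m\Big[s(e)\sum_{Y}\tau(e,Y)\Big]=\E^\m\Big[s(e)\sum_X\tau(X,e)\Big].
\end{equation}
Thus scales play the role of densities of invariant measures.

\begin{lemma}\label{onto}
Let $s$ be a scale for the components, proper at all points of a subprocess $\n$, with $\E^\m[s(e);e\in\n]<\infty$. If a partial map $\varphi$ from $\n$ onto $\n$ keeps each point in its component, then a.s.\ it is injective.
\end{lemma}

\begin{proof}
By~\eqref{flat}, $\E^\m[s(e)\card\varphi^{-1}(e);e\in\n]\leq\E^\m[s(e);e\in\n]$. Surjectivity gives $\card\varphi^{-1}(e)\geq1$ on $\{e\in\n\}$, so this cardinality equals $1$.
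\end{proof}

\begin{proposition}\label{obstruction}
Let $s$ be a scale for the components of $\H$.
\begin{enumerate}
\item Almost surely, $s$ is not proper on any component with perfect core.
\item Suppose $\E^\m[s(e)]<\infty$. Then a.s.\ every component $C$ on which $s>0$ is of class $\F/\F$, $\I/\F_1$ or $\I/\I_0$. Moreover, $C$ and its foils are light exactly when they are finite, and if $C$ is infinite, then $K\cap C=C\cap\bigcap_n\H^n(\m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(a):} Fix $k\in\N$. Let $\n$ be the set of $X\in K$ with $0<s(X)\leq kw(X)$ whose component has perfect core. Then $\E^\m[s(e);e\in\n]\leq k$. For $X\in\n$, let $\varphi(X)$ be the next point of $\n$ on the forward path of $X$, if any.

If $Y\in K$ lies in a component meeting $\n$, Lemma~\ref{recurrence} provides a point $Y^*\in\n\cap D_i(Y)$ with $i$ minimal. Any $X\in\n$ has a child $Y\in K$, and then $\varphi(Y^*)=X$. So $\varphi$ is onto. But $X$ also has a descendant with two children $Y_1,Y_2\in K$, and then $Y_1^*\neq Y_2^*$ have the same image. By Lemma~\ref{onto}, $\n=\emptyset$. Since $k$ is arbitrary, (a) follows.

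\emph{(b):} Only components with $s>0$ are considered, and $s$ is proper on them. By~\eqref{flat}, a transport in which each point sends at most unit mass delivers finite unweighted mass to each point. Sending each point to its father shows that points have finitely many children. Let each point of a light component spread unit mass uniformly over the top of that component. This shows that light components are finite, and the same argument applies to foils.

Let $Z$ be the set of points of infinite components that have infinitely many descendants. These components are heavy, hence acyclic. As each point has finitely many children, $Z$ is their intersection with $\bigcap_n\H^n(\m)$, and $\H$ maps $Z$ onto $Z$. By Lemma~\ref{onto}, each $Z\cap C$ is empty or one bi-infinite path. Such a path is heavy by Lemma~\ref{selection}, and its backward halves are heavy by Lemma~\ref{lines}. Hence $Z\cap C=K\cap C$. If an infinite $C$ has light foils, they are finite and ordered like $\Z$, so each contains a point with infinitely many descendants. Thus $C$ is of class $\I/\F_1$. If the foils are heavy, Theorem~\ref{classification} leaves only $\I/\I_0$.
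\end{proof}

The scale $s:=\inf_Cw$ satisfies $s(e)\leq1$. The cardinality classification therefore holds on every component whose weights are bounded away from $0$. This covers all point-shifts on unimodular groups, which is the theorem of~\cite{Mu}, and all isomodular point-shifts on any group.

\subsection{Point-shifts Preserving the Palm Probability}\label{sec:mecke}

Call $\H$ \textbf{balanced} if a.s.\ $w(D_1(X))=w(X)$ for all $X\in\m$. By~\eqref{push}, $\H$ is balanced if and only if $\theta_{\H(e)}^{-1}$ preserves $\P^\m$. This criterion is an instance of the theory of invariant transports~\cite{La,LT}. On a unimodular group it says that $\H$ is bijective, which is Mecke's invariance theorem.

\begin{proposition}\label{balanced}
If $\H$ is balanced, then a.s.\ each component is a cycle, or a bi-infinite path of constant weight, or of class $\I/\I_\infty$.
\end{proposition}

\begin{proof}
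Weights do not decrease along forward paths. They are thus constant on a cycle, which leaves no room for children off the cycle. On an acyclic component $C$ one has $w(D_n(X))=w(X)$ for all $n$, so $C\subseteq K$. If $C$ is a path, its weights are constant. Otherwise the core is perfect, and the positive scale $\sup_Cw=\lim_nw(\H^n(X))$ is infinite by Proposition~\ref{obstruction}(a). The foil of $X$ contains $D_n(\H^n(X))$, whose weight is $w(\H^n(X))$. So the foil is heavy.
\end{proof}

\section{Realization of the Classes}\label{sec:real}

\subsection{Construction of Balanced Point-shifts}

In this section $\Pc$ is a partition of $\m$, and $\prec$ is a relation that holds only between points of the same class. The following is assumed.
\begin{itemize}
\item[(U)] For each subprocess $\n$, a.s., for every $P\in\Pc$ meeting $\n$ and every finite $F\subseteq P$,
\[
\sup\{w(Y):Y\in\n\cap P,\ X\prec Y\text{ for all }X\in F\}=\infty .
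\]
\end{itemize}
For a partial map $f$ of $\m$, the \textbf{roots} are the points outside $\dom f$, and the \textbf{slack} at $Y$ is $r_f(Y):=w(Y)-w(f^{-1}(Y))$. Let $A$ be a subprocess such that $X\in A\iff f(X)\in A$ for all $X\in\dom f$. Taking $g=1_{e\in A}$ in~\eqref{push} gives
\begin{equation}\label{slack}
\P^\m(e\in A,\ e\text{ is a root})=\E^\m[r_f(e);\,e\in A].
\end{equation}

\begin{definition}
A \textbf{partial shift} is a partial map $f$ of $\m$ with finite fibres such that $X\prec f(X)$ on $\dom f$ and $r_f>0$ everywhere.
\end{definition}

\begin{lemma}\label{partial}
\begin{enumerate}
\item Under a partial shift, a.s.\ every forward path ends at a root.
\item If an increasing union of partial shifts is defined on all of $\m$, then it is balanced and each point has infinitely many children. All of its components are of class $\I/\I_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
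For (a), apply~\eqref{slack} to the set $A$ of points that never reach a root. The left side is $0$ and the slack is positive, so $A$ is empty.

For (b), the slack of the union is nonnegative, so it vanishes by~\eqref{slack} with $A=\m$. If a point had finitely many children, they would all be present at a finite stage, and its slack would stay positive. The last claim follows from Proposition~\ref{balanced}.
\end{proof}

\begin{lemma}\label{greedy}
Let $f$ be a partial shift. Suppose its roots are partitioned into finite \textbf{groups}, each contained in a class of $\Pc$ and each with a leader chosen in a flow-adapted way. Then there are partial shifts $f=f_0\subseteq f_1\subseteq\cdots$ whose union is a.s.\ defined on all of $\m$, such that each $f_j$ either maps a given group to a single point or is undefined on all of it.
\end{lemma}

\begin{proof}
To obtain $f_j$ from $f_{j-1}$, consider each unassigned group $F$ whose leader is in $\dom\varphi_j$, and let $Y$ be the image of the leader under $\varphi_j$. Map $F$ to $Y$ if $X\prec Y$ for all $X\in F$ and $w(F)<r_{f_{j-1}}(Y)$. Since $\varphi_j$ is injective, each $Y$ receives at most one group at this step. Hence $f_j$ is a partial shift.

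Let $r=\lim_jr_{f_j}\geq0$ be the slack of the union. Apply~\eqref{slack} to the union $A$ of the classes on which $r$ vanishes identically. It shows that these classes contain no unassigned group.

Any other class meets $\n_k:=\{Y:r(Y)\geq w(Y)/k\}$ for some $k\geq1$. Let $F$ be a group in such a class. By (U) there is $Y\in\n_k$ with $w(Y)>kw(F)$ and $X\prec Y$ for all $X\in F$. Choose $j$ such that $\varphi_j$ maps the leader of $F$ to $Y$. Since $r_{f_{j-1}}(Y)\geq r(Y)>w(F)$, the group $F$ is assigned at step $j$ or earlier.
\end{proof}

Let $\Bs$ be a point-shift as in Lemma~\ref{partial}(b). Order the children $X$ of a point $Y$ by the least $j$ with $\varphi_j(X)=Y$; these indices are distinct. Let $c(Y,i)$ be the $i$-th child. Then $c:\m\times\N\to\m$ is a flow-adapted bijection, $c(Y,i)$ is in the component of $Y$, and
\begin{equation}\label{column}
\sum_{i\in\N}w(c(Y,i))=w(Y).
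\end{equation}

\subsection{Point-shifts with Prescribed Components}

A \textbf{symmetry} of $\H$ is an element $z\neq e$ with $z\m=\m$ and $\H(zX)=z\H(X)$ for all $X\in\m$. Call $\H$ \textbf{aperiodic} if a.s.\ no symmetry maps a component onto itself. This excludes examples such as the unit step on a randomly translated copy of $\Z$ in $\R$.

The following proposition translates standard facts about countable Borel equivalence relations. It is proved in the appendix.

\begin{proposition}\label{borel}
Let $\H$ be a point-shift and $\Pc$ its partition into components.
\begin{enumerate}
\item If $\Pc$ is scale-free, then $\H$ is aperiodic.
\item If $\H$ is aperiodic with heavy components, there is a bijective point-shift $\sigma$ whose orbits are the classes of $\Pc$. There are also subprocesses $\m=M_0\supseteq M_1\supseteq\cdots$, each meeting every class, with $\bigcap_kM_k=\emptyset$.
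\item If in addition $\Pc$ has no integrable scale, there is a flow-adapted bijection $c:\m\times\N\to\m$ with $c(X,i)$ always in the class of $X$.
\end{enumerate}
\end{proposition}

For the next three lemmas, fix $\Pc$, $\sigma$ and the $M_k$ as in (b). Each class is ordered like $\Z$ by $\sigma$, and each $M_k$ is unbounded in both directions by Lemma~\ref{lines}. Let $p_k(X)$ be the first point of $M_k$ at or after $X$. The fibres of $p_k$ are finite intervals, and $p_l\circ p_k=p_l$ for $l\geq k$. Since $\bigcap_k M_k=\emptyset$, any two points of a class have the same image under $p_k$ for all large $k$.

Call a point-shift $\Gs$ \textbf{progressive} if its components are the classes of $\Pc$ and $\Gs(X)=\sigma^{t(X)}X$ with $t(X)\geq1$ for all $X$.

\begin{lemma}\label{oneend}
There is a progressive point-shift with finite descendant sets whose components are all of class $\I/\I_0$.
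\end{lemma}

\begin{proof}
After passing to a subsequence, assume $\P^\m(p_k(e)\in M_{k+1})\leq2^{-k}$ for all $k$. Define the level $\ell(X):=\max\{k:X\in M_k\}$ and put $\Gs(X):=p_{\ell(X)+1}(X)$. The forward path of $X$ lists the distinct points among $p_0(X),p_1(X),\dots$ Hence $\Gs$ is progressive. The descendants of $Y$ lie in the finite set $p_{\ell(Y)}^{-1}(Y)$, so the core is empty.

Call $X\in M_k$ \emph{$k$-regular} if $\ell(p_j(X))=j$ for all $j\geq k$. By the Borel--Cantelli lemma, each class contains a $k$-regular point for some $k$. For such a point, $\Gs^{j-k}(X)=p_j(X)$ for $j\geq k$. All $k$-regular points of a class therefore lie in one foil. They form a heavy set by Lemma~\ref{selection}, so all foils of the class are heavy by Lemma~\ref{foils}.
\end{proof}

\begin{lemma}\label{merge}
If $\Pc$ is scale-free, there is a progressive balanced point-shift under which every point has infinitely many children.
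\end{lemma}

\begin{proof}
Let $X\prec Y$ mean that $Y=\sigma^kX$ for some $k\geq1$. For any subprocess $\n$, the upper limit in Lemma~\ref{lines} is a scale, and it is positive on the classes that meet $\n$. It is therefore infinite on them, which proves (U).

Increasing partial shifts $f^{(n)}$ are now built, starting from the empty map $f^{(1)}$. Given $f^{(n)}$, let $\rho(X)$ be the root reached from $X$, which exists by Lemma~\ref{partial}(a). Choose $k$ so large that the event
\[
A_n:=\{p_k(\rho(e))=p_k(\rho(\sigma e))\}
\]
has $\P^\m$-probability greater than $1-2^{-n}$. Group the roots according to their image under $p_k$, with the last point of each group as leader. Let $f_0\subseteq f_1\subseteq\cdots$ be given by Lemma~\ref{greedy}. For large $j$, the event $A_n\cap\{\rho(e)\in\dom f_j\}$ still has probability greater than $1-2^{-n}$. Put $f^{(n+1)}:=f_j$ for such a $j$. On this event $f^{(n+1)}$ is defined at $e$, and the forward paths of $e$ and $\sigma e$ meet, because $\rho(e)$ and $\rho(\sigma e)$ receive the same father.

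It follows that a.s.\ $\Bs:=\bigcup_nf^{(n)}$ is defined everywhere and puts each $X$ in the same component as $\sigma X$. Since $X\prec\Bs(X)$, it is progressive. Lemma~\ref{partial}(b) gives the other properties.
\end{proof}

The last construction subdivides the edges of a progressive point-shift, so that the number of steps taken equals the distance travelled along $\sigma$. This makes the foils light.

\begin{lemma}\label{tower}
Let $\Gs(X)=\sigma^{t(X)}X$ be progressive, and let $c:\m\times\N\to\m$ be a flow-adapted bijection with $c(X,i)$ in the class of $X$. Define
\[
\widetilde\Gs(c(X,i)):=
\begin{cases}
c(X,i+1),& i<t(X)-1,\\
c(\Gs(X),0),& i=t(X)-1,\\
c(X,0),& i\geq t(X).
\end{cases}
\]
The components of $\widetilde\Gs$ are the classes of $\Pc$, and its foils are a.s.\ light. Moreover:
\begin{enumerate}
\item if $\Gs$ has finite descendant sets, all components of $\widetilde\Gs$ are of class $\I/\F_0$;
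\item if $\Gs$ is as in Lemma~\ref{merge} and $c$ satisfies~\eqref{column}, they are all of class $\I/\F_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the points $c(X,0)$ \emph{base points}. The graph of $\widetilde\Gs$ is obtained from that of $\Gs$ by subdividing edges and attaching leaves. Its components are the sets $c(P\times\N)=P$, for $P\in\Pc$.

By construction, $\widetilde\Gs^n(c(X,0))=c(Z,0)$ implies $Z=\sigma^nX$. If $c(X,0)$ and $c(X',0)$ are in the same foil, they reach a common base point after the same number $n$ of steps. Then $\sigma^nX=\sigma^nX'$, so $X=X'$. Thus a foil contains at most one base point. By Lemma~\ref{selection} the foils that contain one are light, and by Lemma~\ref{foils} so are all the others.

\emph{(a):} The base points on a bi-infinite path of $\widetilde\Gs$ would give a bi-infinite path of $\Gs$. There is none, so the core is empty by Lemma~\ref{core}.

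\emph{(b):} The descendants of $c(X,0)$ include $c(Y,i)$ for all $i$ and all $\Gs$-descendants $Y\neq X$ of $X$. By~\eqref{column} and balance, these have total weight $\sum_{n\geq1}w(X)=\infty$. So every base point is in the core. Each $\Gs$-child $Y$ of $X$ then gives a child $c(Y,t(Y)-1)$ of $c(X,0)$ in the core. The core is thus neither empty nor a path, and so it is perfect.
\end{proof}

The first realization theorem can now be stated.

\begin{theorem}[Classes with Prescribed Components]\label{prescribed}
Let $\X$ be arbitrary, and let $\Pc$ be the partition into components of an aperiodic point-shift whose components are a.s.\ heavy. Say that $\Pc$ \textbf{carries} a class if some point-shift a.s.\ has the sets of $\Pc$ as its components, all of them of that class. Then:
\begin{enumerate}
\item $\Pc$ carries $\I/\F_1$ and $\I/\I_0$;
\item $\Pc$ carries $\I/\F_0$ if and only if it has no integrable scale;
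\item $\Pc$ carries $\I/\F_\infty$ if and only if it carries $\I/\I_\infty$, and this holds if and only if $\Pc$ is scale-free. In that case $\I/\I_\infty$ is realized by a point-shift that preserves $\P^\m$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a):} Backward half-orbits of $\sigma$ are heavy by Lemma~\ref{lines}, so the components of $\sigma$ are of class $\I/\F_1$. Lemma~\ref{oneend} gives $\I/\I_0$.

\emph{(b):} An integrable scale is positive on some class with positive probability, so necessity follows from Proposition~\ref{obstruction}(b). For sufficiency, apply Lemma~\ref{tower}(a) to the point-shift of Lemma~\ref{oneend} and the bijection of Proposition~\ref{borel}(c).

\emph{(c):} If $\Pc$ carries either class, it is scale-free by Proposition~\ref{obstruction}(a). Conversely, the point-shift $\Bs$ of Lemma~\ref{merge} preserves $\P^\m$, and its components are of class $\I/\I_\infty$ by Proposition~\ref{balanced}. Apply Lemma~\ref{tower}(b) to $\Bs$ and the enumeration $c$ of its children to obtain $\I/\F_\infty$.
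\end{proof}

\subsection{Point Processes on Non-unimodular Groups}

To apply Theorem~\ref{prescribed} on a non-unimodular group, one scale-free partition into components has to be found.

\begin{lemma}\label{trivial}
If $\X$ is not unimodular, the partition $\{\m\}$ is scale-free.
\end{lemma}

\begin{proof}
A scale for $\{\m\}$ is a random variable with $s\circ\theta_z=w(z)s$. Choose $z$ with $w(z)\neq1$. The law of $s$ under $\P$ is invariant under multiplication by $w(z)$, so it gives no mass to $(0,\infty)$.
\end{proof}

\begin{theorem}[Realization of All Classes]\label{universal}
Let $\X$ be any non-unimodular group, and let $\m$ be any simple flow-adapted point process on $\X$ of finite positive intensity.
\begin{enumerate}
\item For each of the six classes of Theorem~\ref{classification}, there is a point-shift of $\m$ whose components are a.s.\ all of that class. The five heavy classes can be realized with the same components.
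\item For every countable connected directed graph in which each vertex has out-degree one, there is a point-shift whose components are a.s.\ all light and isomorphic to that graph.
\item Suppose $\X$ is amenable and a.s.\ no $z\neq e$ satisfies $z\m=\m$. Then each of the five heavy classes is realized by a point-shift with a single component. This applies to homogeneous Poisson processes on such $\X$, for instance on the $ax+b$ group.
\end{enumerate}
All these point-shifts are functions of $\m$ alone.
\end{theorem}

\begin{proof}
It suffices to work on the canonical space of configurations, which ensures the last claim. Let $\Pc=\{\m\}$ and let $X\prec Y$ hold for all pairs. For a subprocess $\n$, the quantity $\sup_{Y\in\n}w(Y)$ is a scale, so Lemma~\ref{trivial} gives (U). Apply Lemma~\ref{greedy} to the empty map, with singleton groups. By Lemma~\ref{partial}(b), the result is a balanced point-shift $\Bs$ with infinitely many children at each point and all components of class $\I/\I_\infty$.

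\emph{(a):} The components of $\Bs$ form a scale-free partition by Proposition~\ref{obstruction}(a). Hence $\Bs$ is aperiodic by Proposition~\ref{borel}(a), and the partition has no integrable scale. By Theorem~\ref{prescribed} it carries all five heavy classes. The identity realizes $\F/\F$.

\emph{(b):} Let $V$ be the vertex set and $g:V\to V$ the map given by the edges. Let $c$ enumerate the children under $\Bs$, and identify $\N$ with $V\times\N$. The point-shift $c(X,(u,i))\mapsto c(X,(g(u),i))$ has components isomorphic to the given graph. They are light by~\eqref{column}.

\emph{(c):} By Proposition~\ref{amenable} in the appendix, $\{\m\}$ is the partition into components of a point-shift. It is scale-free by Lemma~\ref{trivial}, so Theorem~\ref{prescribed} applies as in (a).

Finally let $\m$ be Poisson. A non-unimodular group is neither compact nor discrete, so $\m$ is infinite and $\lambda$ has no atoms. If $z\m=\m$ with $z\neq e$, there are four distinct points $X,X'=zX,Y,Y'=zY$ of $\m$, and they satisfy $Y'=X'X^{-1}Y$. The fourth factorial moment measure of $\m$ is a multiple of $\lambda^{\otimes4}$, which gives no mass to the solutions of this equation.
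\end{proof}

In particular, any one point process detects whether the group is unimodular.

\begin{corollary}
For any fixed $\m$, the following are equivalent:
\begin{enumerate}
\item $\X$ is unimodular;
\item for every point-shift of $\m$, a.s.\ only the classes $\F/\F$, $\I/\F_1$, $\I/\I_0$ occur;
\item every point-shift of $\m$ that preserves $\P^\m$ is bijective.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\X$ is unimodular, (b) is Proposition~\ref{obstruction}(b) with $s=1$, and (c) is the criterion of Section~\ref{sec:mecke}. Otherwise, the point-shift $\Bs$ in the previous proof violates both.
\end{proof}

\appendix
\section{Appendix: Borel Equivalence Relations}

The following published results are used. Here $E$ is a Borel equivalence relation with countable classes on a standard Borel space $\Y$, and $\mu$ is a Borel probability measure on $\Y$.

\begin{enumerate}[label=(B\arabic*)]
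\item If $R:\Y\to\Y$ is Borel and countable-to-one, the relation ``$R^ny=R^my'$ for some $n,m$'' is hyperfinite. Every hyperfinite $E$ is the orbit relation of a Borel automorphism \cite[Corollary~8.2, Theorem~5.1]{DJK}.
\item If all classes of $E$ are infinite, there is a decreasing sequence of Borel sets with empty intersection, each meeting every class \cite[Lemma~6.7]{KM}.
\item Let $E$ be the orbit relation of a $\mu$-nonsingular Borel automorphism that preserves no nonzero finite measure absolutely continuous with respect to $\mu$. By Hopf's theorem~\cite{Ho}, $E$ is compressible on an invariant conull Borel set $\Y'$. Equivalently, there is a Borel bijection $c:\Y'\times\N\to\Y'$ with $c(y,i)\mathrel{E}y$ \cite[Section~2]{DJK}.
\item Suppose $\mu$ is quasi-invariant for $E$, and there are probability vectors $\pi_n^y$ on the class of $y$, Borel in $y$, with $\|\pi_n^y-\pi_n^{y'}\|_1\to0$ whenever $y\mathrel{E}y'$. Then $E$ is hyperfinite on an invariant conull Borel set \cite{CFW}, \cite[Theorem~10.1]{KM}.
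\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{borel}]
Let $\Y$ be the standard Borel space of locally finite subsets of $\X$ that contain $e$, with a mark in $\X$ at each point. The \textbf{view} from $X\in\m$ is
\[
v(X):=\{(X^{-1}Y,\,Y^{-1}\H(Y)):Y\in\m\}\in\Y.
\]
Distinct points $X,Y$ have the same view exactly when $YX^{-1}$ is a symmetry.

\emph{(a):} Let $\n_j$ be the set of $X\in\dom\varphi_j$ with $v(\varphi_jX)=v(X)$ and $w(\varphi_jX)>w(X)$. Membership in $\n_j$ depends only on the view, so $\varphi_j$ maps $\n_j$ into itself. By Lemma~\ref{fibres}(b), all $\n_j$ are empty. Hence a.s.\ every symmetry $z$ has $w(z)=1$.

Suppose a symmetry $z$ maps a component $C$ onto itself, and let $X\in C$. Then $\H^n(X)=\H^m(zX)=z\H^m(X)$ for some $n,m$, and $n\neq m$ because $z\neq e$. The weights along the forward path of $X$ are therefore eventually periodic. So the scale $\limsup_iw(\H^i(X))$ is proper on $C$, which a.s.\ does not happen.

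\emph{(b):} For $y\in\Y$, let $R(y)$ be $y$ re-rooted at the location given by the mark of $e$, if $y$ has a point there, and let $R(y):=y$ otherwise. The map $R$ is Borel and countable-to-one, and $v\circ\H=R\circ v$. Let $E$ be the relation in (B1).

By aperiodicity, $v$ is injective on each component. It also maps the component of $X$ onto the $E$-class of $v(X)$. Indeed, suppose $R^ny=v(\H^m(X))$. Then $y$ is a re-rooting of $v(X)$, so $y=v(Y)$ for some $Y\in\m$. The element $z:=\H^m(X)\H^n(Y)^{-1}$ is $e$ or a symmetry, and $zY$ is a point of the component of $X$ with view $y$.

Let $S$ be a Borel automorphism generating $E$. Define $\sigma X$ to be the point of the component of $X$ whose view is $S(v(X))$. It is found by a search through the $\varphi_j(X)$, so $\sigma$ is measurable. The $M_k$, $k\geq1$, are the preimages under $v$ of the sets given by (B2) on the union of the infinite $E$-classes.

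\emph{(c):} Let $\mu$ be the law of $v(e)$ under $\P^\m$. By~\eqref{push}, $S$ is $\mu$-nonsingular. Suppose $u\,d\mu$ is a nonzero finite $S$-invariant measure, and put $s(X):=u(v(X))w(X)$. For Borel $g\geq0$, invariance and~\eqref{push} give
\[
\E^\m[s(e)g(v(e))]=\E^\m[u(v(e))g(v(\sigma e))]=\E^\m[s(\sigma^{-1}e)g(v(e))].
\]
Since $s(e)$ and $s(\sigma^{-1}e)$ are functions of $v(e)$, they agree a.s. Thus $s$ is an integrable scale, contrary to assumption. So (B3) applies, and the bijection it provides is transferred to the components by $v$.
\end{proof}

The last statement is a standard consequence of the theorem of Connes, Feldman and Weiss.

\begin{proposition}\label{amenable}
If $\X$ is amenable and a.s.\ no $z\neq e$ satisfies $z\m=\m$, then there is a bijective point-shift of $\m$ with a single orbit.
\end{proposition}

\begin{proof}
Let $E$ be the re-rooting relation on unmarked configurations that contain $e$ and are fixed by no nontrivial translation. The map $X\mapsto X^{-1}\m$ is a.s.\ a bijection from $\m$ onto an $E$-class. The Palm distribution is quasi-invariant by~\eqref{push}.

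For $x\in\X$, take the least $j$ such that $\m\cap xU_j$ is a single point, and call that point $a(x)$. Amenability provides probability densities $u_n$ on $\X$ with $\|u_n(z\,\cdot)-u_n\|_{L^1(\lambda)}\to0$ for every $z$. For $X,Y\in\m$ put
\[
\pi_n^X(Y):=\int_\X1_{a(x)=Y}\,u_n(X^{-1}x)\,\lambda(dx).
\]
These are flow-adapted probability vectors on $\m$, and
\[
\|\pi_n^X-\pi_n^{X'}\|_1\leq\|u_n(X'^{-1}X\,\cdot)-u_n\|_{L^1(\lambda)}\to0 .
\]
By (B4) and (B1), $E$ is generated on an invariant conull set by a Borel automorphism. Transferring it to $\m$ gives the point-shift.
\end{proof}

\end{document}
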